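\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mod}{\mathsf{mod}}


\begin{document}

\title{{\bf Eigenvalue bounds, excluded minors, \\ and a short proof via extremal length}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Biswal, Lee, and Rao that an
$n$-vertex $K_h$-minor-free graph of maximum degree $d$ has second Laplacian
eigenvalue $O(\frac{d h^6 \log h}{n})$. The argument yields the stronger bound
$O(\frac{d h^4}{n})$, and hence $O(\frac{d(g+1)^2}{n})$ for graphs of genus $g$.
It uses no padded decompositions, metric embeddings, or crossing inequalities.
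Instead, we grow $h$ connected sets one vertex at a time. When they can grow
no further, they reveal two large sets of vertices that are far apart in the
sense of extremal length, and the distance from one of these is the required
test function.

\smallskip

The only outside result needed for the minor-free bound is the Lov\'asz local
lemma. With a union bound in its place we still obtain $O(\frac{d h^6}{n})$,
and thus the original theorem, from first principles.
\end{abstract}

\section{Introduction}

A common way to partition a graph is to sort its vertices by the second
eigenvector of the Laplacian and cut the resulting list in two. The guarantee
for this heuristic is governed by the second eigenvalue $\lambda_2$
\cite{AM85,ST07}. To explain its success on a family of graphs, one therefore
proves that $\lambda_2$ is small throughout the family.

For families defined by an excluded minor, this was first done by Biswal, Lee,
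and Rao \cite{BLR}. Their proof and its later refinements rest on a substantial
part of the theory of metric embeddings. We show that none of this theory is
needed. The new proof consists of Fact~\ref{fact:basic},
Lemma~\ref{lem:disjoint}, Theorem~\ref{thm:sets}, and Lemma~\ref{lem:test},
which together take about two pages.

\subsection{Previous results and our work}

Let $G$ have $n$ vertices and maximum degree $d$. Spielman and Teng \cite{ST07}
used circle packings to prove $\lambda_2 = O(d/n)$ for planar $G$. Graphs on
other surfaces were studied by Kelner \cite{Kelner06} and by Amini and
Cohen-Steiner \cite{ACS18}.

\medskip
\noindent
{\bf Excluded-minor graphs.}
Spielman and Teng conjectured that $\lambda_2 \leq \mathrm{poly}(h)\, d/n$ when
$G$ has no $K_h$ minor. The main theorem of \cite{BLR} confirms this with the
bound $O(\frac{d h^6 \log h}{n})$, and the same paper obtains
$O(\frac{d (g+1)^3}{n})$ for genus $g$. The proof has four stages.
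\begin{enumerate}
\item Convex duality relates vertex weights to all-pairs flows.
\item Such flows are shown to have large $\ell_2$ congestion, by way of an
analog of the crossing number inequality and the Kostochka--Thomason theorem.
\item The resulting metric is given a padded decomposition, by the theorem of
Klein, Plotkin, and Rao \cite{KPR93}.
\item The decomposition is turned into a map to the line, following
Rabinovich \cite{Rab03}.
\end{enumerate}
All the later proofs that we know of keep this architecture
\cite{KLPT11,SJ25,KSJ26}. The sharpest is due to Kolbe and Spalding-Jamieson
\cite{KSJ26}. They carry out the second stage with the local lemma and the
third with the decompositions of Conroy and Filtser \cite{CF25}, and reach
$O(\frac{d h^2 \log^2 h}{n})$. By a different method, they also prove the
optimal bound $O(\frac{d(g+1)}{n})$ for genus $g$.

We prove that $\lambda_2 = O(\frac{d h^4}{n})$ for $K_h$-minor-free graphs
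(Theorem~\ref{thm:minor}), and deduce $\lambda_2 = O(\frac{d(g+1)^2}{n})$ for
genus $g$ (Theorem~\ref{thm:genus}). These bounds are stronger than those of
\cite{BLR} and weaker than those of \cite{KSJ26}; our contribution is the
proof. What remains of the first two stages is a lemma of a few lines, and the
last two stages are replaced by a single extremal choice.

\medskip
\noindent
{\bf Graphs with unbounded degrees.}
The degree enters only when we evaluate the test function. As a result we also
recover the degree-free separator theorem of \cite{BLR}, with
$O(h^{5/2}\sqrt{n})$ vertices in place of $O(h^3 \sqrt{n \log h})$. We do not
treat the results of \cite{BLR} on shallow minors.

\medskip
\noindent
{\bf Overview of our approach.}
We measure how well two sets are connected by the {\em modulus} of the family
of paths between them, which is the reciprocal of its vertex extremal length.
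If $h$ disjoint connected sets are pairwise joined by families of large
modulus, then random paths from these families complete a $K_h$ minor. So some
pair is poorly connected. From such a pair we either enlarge one of the sets,
or read off a test function.

\subsection{Preliminaries}

Graphs are finite, simple, and undirected. A single vertex counts as a path,
and two paths are {\em disjoint} if they share no vertex. A set of vertices is
{\em connected} if it induces a connected subgraph.

\subsubsection{Eigenvalues}

For a graph $G=(V,E)$ with $n \geq 2$ vertices, the second smallest eigenvalue
of the Laplacian is
\begin{equation}\label{eq:rayleigh}
\lambda_2(G) = \min_{f} \frac{\sum_{uv \in E} (f(u)-f(v))^2}{\sum_{v \in V} (f(v)-\bar f)^2},
\end{equation}
where $f : V \to \R$ ranges over non-constant functions and $\bar f$ is the
mean of $f$. The inequality $(a-b)^2 \leq 2a^2+2b^2$ shows that
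$\lambda_2(G) \leq 2d$ when the maximum degree is $d$.

\subsubsection{Graph minors}

A graph has a {\em $K_h$ minor} if it contains $h$ disjoint, non-empty,
connected sets of vertices with an edge between every two of them. Otherwise
it is {\em $K_h$-minor-free}.

\subsubsection{The local lemma}

We use the symmetric form of the local lemma; see \cite{EL75} and
\cite[Cor.~5.1.2]{AS}.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of probability at most $q$. Suppose that
each is mutually independent of a collection containing all but at most $D$ of
the others. If $eq(D+1) \leq 1$, then with positive probability none of the
events occurs.
\end{lemma}

\subsection{Outline}

Section~\ref{sec:modulus} defines the modulus and shows that $k$ families of
modulus at least $6k$ have disjoint representatives. A $K_h$ minor calls for
$\binom{h}{2}$ paths, so the relevant threshold is $M = 3h^2$.

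Section~\ref{sec:sets} is the heart of the paper. We consider a region $U$,
containing most of the graph, which can be entered only through $h$ disjoint
connected sets $B_1, \ldots, B_h$. Each $B_k$ is required to be poorly
connected, with modulus $O(M)$, to all of $U$ apart from a ``pocket'' of at
most $n/(2h)$ vertices. We take $U$ as small as possible. Since there is no
$K_h$ minor, some vertex weighting of squared norm less than $M$ puts two of
the sets far apart, and one of them, say $B_i$, is then far from many vertices
of $U$. If the ball around $B_i$ and the complement of $U$ were small, the ball
could serve as a new pocket, and we could remove one more vertex from $U$. So
together they are large. They are also joined to the far vertices by a family
of modulus only $O(hM)$.

In Section~\ref{sec:spectral} we insert these two sets into
\eqref{eq:rayleigh}. The factor $h^4$ arises as the modulus $O(h^3)$ divided by
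the fraction $\Omega(1/h)$ of the vertices that each set contains.

\subsection{Related work}

\noindent
{\bf Separators from growing branch sets.}
The scheme of shrinking a region whose boundary is covered by a few connected
sets, and discarding a set once it stops touching the region, comes from the
separator theorem of Alon, Seymour, and Thomas \cite{AST90}. It was developed
further in \cite{PRS94,Le26}, and it underlies the optimal $O(h\sqrt{n})$
separators of Lin \cite{Lin26} and of Conroy, Le, and Spalding-Jamieson
\cite{CLS26}, where neighborhoods of size about $n/h$ also play a role. In
those arguments the sets form a clique minor at all times, and their cost is a
number of vertices. Here the cost is a modulus, and the sets need not touch one
another: the edges of the clique are supplied all at once by random paths.
These two changes are what allow the scheme to bound an eigenvalue.

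\medskip
\noindent
{\bf Extremal length and random paths.}
Discrete extremal length goes back to Duffin \cite{Duffin62}, and its vertex
form to Cannon \cite{Cannon94} and Schramm \cite{Schramm93}. The use of
$\ell_2$ vertex weights to bound $\lambda_2$ in minor-free graphs is due to
\cite{BLR}. Lemma~\ref{lem:disjoint} combines two known ideas. One is the
interpretation of modulus through the expected overlap of random paths, as in
Albin and Poggi-Corradini \cite{APC16}; this is a one-family counterpart of the
duality in \cite{BLR}. The other is the use of the local lemma to assemble a
minor from random paths, as in Korhonen and Lokshtanov \cite{KL24} and in
\cite{KSJ26}. The test function of Lemma~\ref{lem:test} is the standard one for
two distant sets; see \cite{AM85}.

\section{Weights, paths, and modulus}
\label{sec:modulus}

Fix a graph $G=(V,E)$. For a {\em weight} $s : V \to \R_+$ and a path $\gamma$,
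write
$$
\|s\|^2 = \sum_{v \in V} s(v)^2 \qquad \text{and} \qquad s(\gamma) = \sum_{v \in \gamma} s(v),
$$
where the second sum includes the ends of $\gamma$. A weight is
{\em admissible} for a family of paths $\Gamma$ if $s(\gamma) \geq 1$ for all
$\gamma \in \Gamma$. The {\em modulus} of $\Gamma$ is
$$
\Mod(\Gamma) = \min \left\{ \|s\|^2 : s \text{ is admissible for } \Gamma \right\}.
$$
The empty family has modulus $0$.

\begin{fact}\label{fact:basic}
The following hold for any family of paths $\Gamma$.
\begin{enumerate}
\item[(i)] If $s(\gamma) \geq r > 0$ for all $\gamma \in \Gamma$, then
$\Mod(\Gamma) \leq \|s\|^2/r^2$. In particular, a family of paths through a
common vertex has modulus at most $1$.
\item[(ii)] If every path in $\Gamma$ has a subpath in
$\Gamma_1 \cup \cdots \cup \Gamma_k$, then
$\Mod(\Gamma) \leq \sum_{i} \Mod(\Gamma_i)$.
\end{enumerate}
\end{fact}

\begin{proof}
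For (i), the weight $s/r$ is admissible. For (ii), take the pointwise maximum
of optimal weights for the families $\Gamma_i$.
\end{proof}

\begin{lemma}[Disjoint representatives]\label{lem:disjoint}
If $\Gamma_1, \ldots, \Gamma_k$ each have modulus at least $6k$, then there are
pairwise disjoint paths $\gamma_1 \in \Gamma_1, \ldots, \gamma_k \in \Gamma_k$.
\end{lemma}

\begin{proof}
Let $p_i \in \R_+^V$ be the point of least norm in the convex hull of the
indicator vectors $\{\1_\gamma : \gamma \in \Gamma_i\}$. Then $p_i \neq 0$, and
minimality gives $\langle \1_\gamma - p_i, p_i \rangle \geq 0$ for every
$\gamma \in \Gamma_i$. This says that $p_i(\gamma) \geq \|p_i\|^2$, so
Fact~\ref{fact:basic}(i) yields $6k \leq \Mod(\Gamma_i) \leq 1/\|p_i\|^2$.

Since $p_i$ lies in the convex hull, there is a random path
$\gamma_i \in \Gamma_i$ with $\Pr[v \in \gamma_i] = p_i(v)$ for all $v$. Choose
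these paths independently. For $i \neq j$,
$$
\Pr[\gamma_i \text{ meets } \gamma_j] \leq \sum_{v \in V} p_i(v) p_j(v)
\leq \|p_i\| \cdot \|p_j\| \leq \frac{1}{6k}.
$$
The event for $\{i,j\}$ is mutually independent of the events for pairs
disjoint from $\{i,j\}$, and there are only $2(k-2)$ other pairs. As
$e \cdot 2k/(6k) < 1$, Lemma~\ref{lem:LLL} applies.
\end{proof}

\section{Modulus upper bounds}
\label{sec:sets}

For $U,X,Y \subseteq V$, let $\Gamma_U(X,Y)$ be the family of paths from $X$ to
$Y$ whose internal vertices all lie in $U$. We denote its modulus by
$\Mod_U(X,Y)$, and omit the subscript when $U=V$.

\begin{theorem}[Two distant sets]\label{thm:sets}
Let $h \geq 3$, and let $G=(V,E)$ be a $K_h$-minor-free graph with $n \geq 2h$
vertices. Then there are disjoint sets $S,T \subseteq V$, each of size at least
$m = \lfloor \frac{n}{2h} \rfloor$, with $\Mod(S,T) \leq 68h^3$.
\end{theorem}

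\begin{proof}
Put $M = 3h^2$. Call $U \subseteq V$ {\em guarded} if $|V \setminus U| \leq m$
and there are sets $B_1, \ldots, B_h \subseteq V \setminus U$ and
$A_1, \ldots, A_h \subseteq V$ such that:
\begin{enumerate}
\item[(a)] the sets $B_k$ are pairwise disjoint, and each is connected or empty;
\item[(b)] every vertex outside $U$ with a neighbor in $U$ lies in some $B_k$;
\item[(c)] for every $k$, we have $|A_k| \leq m$ and
$\Mod_U(B_k, U \setminus A_k) \leq 17M$.
\end{enumerate}
The set $V$ is guarded, with all $A_k$ and $B_k$ empty. Fix a guarded set $U$
of minimum size, together with its sets $A_k$ and $B_k$. Let
$W = U \setminus (A_1 \cup \cdots \cup A_h)$, and note that
$|W| \geq n - (h+1)m \geq 2m$.

\medskip
\noindent
{\bf A poorly connected pair.}
There exist $i \neq j$ with $\Mod_U(B_i,B_j) < M$. Otherwise, since
$M \geq 6\binom{h}{2}$, Lemma~\ref{lem:disjoint} gives pairwise disjoint paths
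$\gamma_{ij} \in \Gamma_U(B_i,B_j)$ for all $i<j$. Adding the internal vertices
of each $\gamma_{ij}$ to $B_i$ then produces a $K_h$ minor.

Fix such a pair, and a weight $s$ with $\|s\|^2 < M$ that is admissible for
$\Gamma_U(B_i,B_j)$. For $x \in U$, put
$$
\delta_i(x) = \min \left\{ s(\gamma) : \gamma \in \Gamma_U(B_i,\{x\}) \right\},
$$
with $\min \emptyset = \infty$, and define $\delta_j(x)$ likewise. The union of
a path in $\Gamma_U(B_i,\{x\})$ and a path in $\Gamma_U(B_j,\{x\})$ contains a
path in $\Gamma_U(B_i,B_j)$, so $\delta_i(x)+\delta_j(x) \geq 1$. After
exchanging $i$ and $j$ if necessary, $\delta_i \geq \frac12$ on at least half
of $W$. Define
$$
A = \left\{ x \in U : \delta_i(x) < \tfrac14 \right\}, \qquad
S = A \cup (V \setminus U), \qquad
T = \left\{ x \in W : \delta_i(x) \geq \tfrac12 \right\}.
$$
Then $S$ and $T$ are disjoint, and $|T| \geq m$.

\medskip
\noindent
{\bf The modulus is small.}
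Consider a path $\gamma$ from $x \in S$ to $y \in T$. If $\gamma$ lies entirely
in $U$, then $x \in A$, and
$$
\tfrac12 \leq \delta_i(y) \leq \delta_i(x) + s(\gamma) < \tfrac14 + s(\gamma).
$$
By Fact~\ref{fact:basic}(i), the paths of this kind have modulus at most $16M$.
If $\gamma$ does not lie in $U$, then by (b) its last vertex outside $U$
belongs to some $B_k$. Since $y \in W$, the part of $\gamma$ from that vertex
onward belongs to $\Gamma_U(B_k, U \setminus A_k)$. So
Fact~\ref{fact:basic}(ii) and (c) give
\begin{equation}\label{eq:total}
\Mod(S,T) \leq 16M + h \cdot 17M \leq 17(h+1)M \leq 68h^3.
\end{equation}

\medskip
\noindent
{\bf The set $S$ is large.}
Suppose that $|S| < m$. If $B_i$ has a neighbor $v \in U$, let
$B_i' = B_i \cup \{v\}$. If it has none, choose any $v \in U$ and let
$B_i' = \{v\}$. We claim that $U' = U \setminus \{v\}$ is guarded, with $B_i'$
and $A$ in place of $B_i$ and $A_i$, and the other sets unchanged.

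We have $|V \setminus U'| \leq |S|+1 \leq m$ and $|A| \leq |S| < m$.
Condition (a) is clear. Condition (b) holds because $v \in B_i'$, and because
$B_i$ is discarded only when it has no neighbor in $U$. For $k \neq i$, the
family in (c) can only shrink. Finally, a path in
$\Gamma_{U'}(B_i', U' \setminus A)$ either starts at $v$, or runs from $B_i$
through $U$ to a vertex where $\delta_i \geq \frac14$. In the second case it
has $s(\gamma) \geq \frac14$. By Fact~\ref{fact:basic},
$$
\Mod_{U'}(B_i', U' \setminus A) \leq 1 + 16M \leq 17M.
$$
Thus $U'$ is guarded, which contradicts the minimality of $U$. Hence
$|S| \geq m$.
\end{proof}

\section{Spectral bounds and balanced separators}
\label{sec:spectral}

It remains to convert the two sets of Theorem~\ref{thm:sets} into a test
function.

\subsection{Eigenvalues}

\begin{lemma}\label{lem:test}
Let $G=(V,E)$ have maximum degree $d$, and let $S,T \subseteq V$ be disjoint
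sets of size at least $m \geq 1$. Then $\lambda_2(G) \leq 4d \cdot \Mod(S,T)/m$.
\end{lemma}

\begin{proof}
Let $s$ be an admissible weight with $\|s\|^2 = \Mod(S,T)$. Give each edge $uv$
the length $s(u)+s(v)$, and let $f(v)$ be the minimum of $1$ and the distance
from $S$ to $v$. A path $\gamma$ from $S$ to $T$ has at least one edge, so its
length is at least $s(\gamma) \geq 1$. Hence $f=0$ on $S$ and $f=1$ on $T$, and
$$
\sum_{v \in V} (f(v)-\bar f)^2 \geq m \bar f^{\,2} + m(1-\bar f)^2 \geq \frac{m}{2}.
$$
On the other hand,
$$
\sum_{uv \in E} (f(u)-f(v))^2 \leq \sum_{uv \in E} (s(u)+s(v))^2 \leq 2d \|s\|^2.
$$
Now apply \eqref{eq:rayleigh}.
\end{proof}

\begin{theorem}[Excluded minors]\label{thm:minor}
Let $h \geq 3$. If $G$ is a $K_h$-minor-free graph with $n \geq 2$ vertices and
maximum degree $d$, then
$$
\lambda_2(G) \leq \frac{1088\, d h^4}{n}.
$$
\end{theorem}

\begin{proof}
If $n < 2h$, then $\lambda_2(G) \leq 2d \leq 4dh/n$. Otherwise
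$m = \lfloor \frac{n}{2h} \rfloor \geq \frac{n}{4h}$, and
Theorem~\ref{thm:sets} and Lemma~\ref{lem:test} give
$\lambda_2(G) \leq 4d \cdot 68h^3 \cdot 4h/n$.
\end{proof}

\begin{theorem}[Bounded genus]\label{thm:genus}
If $G$ has genus $g$, maximum degree $d$, and $n \geq 2$ vertices, then
$\lambda_2(G) = O(\frac{d (g+1)^2}{n})$.
\end{theorem}

\begin{proof}
Minors of $G$ have genus at most $g$. So if $G$ has a $K_h$ minor with
$h \geq 3$, then Euler's formula gives $\binom{h}{2} \leq 3h-6+6g$, that is,
$(h-3)(h-4) \leq 12g$. Apply Theorem~\ref{thm:minor} with
$h = \lceil \sqrt{12g}\, \rceil + 5$.
\end{proof}

\begin{remark}
The local lemma is not needed to obtain the bounds of \cite{BLR}. If the
families in Lemma~\ref{lem:disjoint} have modulus at least $k^2$, then each
pair of random paths meets with probability at most $1/k^2$, and a union bound
over the $\binom{k}{2}$ pairs suffices. The proof of Theorem~\ref{thm:sets}
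then runs unchanged with $M = h^4$, and \eqref{eq:total} becomes
$\Mod(S,T) \leq 17(h+1)h^4$. This gives $\lambda_2(G) = O(\frac{d h^6}{n})$ for
$K_h$-minor-free graphs and $\lambda_2(G) = O(\frac{d(g+1)^3}{n})$ for
genus $g$.
\end{remark}

\subsection{Balanced vertex separators}

Theorem~\ref{thm:sets} makes no reference to degrees, and it yields separators
directly. The bound below improves on that of \cite{BLR}, although it is weaker
than those of \cite{AST90,Lin26,CLS26}.

\begin{theorem}
Let $h \geq 3$. Every $K_h$-minor-free graph on $n$ vertices has a set of at
most $17 h^{5/2} \sqrt{n}$ vertices whose deletion leaves no component with
more than $2n/3$ vertices.
\end{theorem}

\begin{proof}
If $n < 3h$, delete every vertex. Otherwise, as long as some component $C$ has
more than $2n/3 \geq 2h$ vertices, apply Theorem~\ref{thm:sets} to $C$. Let $s$
be an optimal weight for the paths in $C$ between the resulting sets $S$ and
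$T$. The number of disjoint such paths is at most
$\sum_v s(v) \leq \sqrt{n}\, \|s\| \leq \sqrt{68h^3 n}$. By Menger's theorem,
we can meet all paths from $S$ to $T$ in $C$ by deleting at most this many
vertices. Each remaining piece of $C$ misses $S$ or $T$, so it is smaller than
$C$ by at least $|C|/(4h) \geq n/(6h)$. The process therefore stops within $2h$
rounds, having deleted at most $2h\sqrt{68h^3n} \leq 17h^{5/2}\sqrt{n}$
vertices.
\end{proof}

\end{document}
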